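\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\slo}{sl}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\claim}[2]{\par\medskip\noindent{\bf Claim #1. }{\em #2}\par\medskip}

\title{Convex holes modulo $q$ in large point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An {\em $n$-hole} of a planar point set $P$ is a convex $n$-gon spanned by $P$ whose interior misses $P$. For $n\ge 7$, arbitrarily large sets can avoid $n$-holes. We prove that, for all $n\ge3$ and $q\ge1$, every sufficiently large set in general position spans a convex $n$-gon whose number of interior points is divisible by $q$. This settles a 1991 conjecture of Bialostocki, Dierker, and Voxman. The main step is a structure theorem for point sets without large holes.
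\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a finite planar point set in general position, that is, with no three points on a line. An {\em $n$-gon} of $P$ is a convex polygon whose $n$ vertices belong to $P$. It is an {\em $n$-hole} if no point of $P$ lies inside it.

Erd\H{o}s and Szekeres~\cite{es} proved in 1935 that every large enough set has an $n$-gon, and Erd\H{o}s~\cite{erdos} later asked whether it also has an $n$-hole. The answer is yes for $n=5$, by Harborth~\cite{harborth}, and for $n=6$, by Gerken~\cite{gerken} and Nicol\'as~\cite{nicolas}. For $n\ge7$ it is no, by a construction of Horton~\cite{horton}. The literature on these problems is surveyed in~\cite{bmp,ms}.

Sets without large holes are far from typical. Balogh, Gonz\'alez-Aguilar, and Salazar~\cite{bgs} showed that the largest hole among $N$ random points in a convex region has $\Theta(\log N/\log\log N)$ vertices. Here we are concerned with the exceptional sets. What must they look like, and how much of the statement proposed by Erd\H{o}s remains true for them?

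In 1991, Bialostocki, Dierker, and Voxman~\cite{bdv} conjectured that the statement remains true modulo any integer: for all $n$ and $q$, every large enough set has an $n$-gon whose number of interior points is a multiple of $q$. They proved this for $n\ge q+2$. Caro~\cite{caro} and Koshelev~\cite{koshelev} reduced the number of points needed, and K\'arolyi, Pach, and T\'oth~\cite{kpt} extended the range to $n\ge 5q/6+O(1)$. All earlier results for $n\ge 7$ that we know of require $n$ to grow linearly with $q$. In particular, they do not settle the conjecture for any one value $n\ge7$.

We start with the structural question. Assume that no two points have the same $x$-coordinate. A set $S$ is {\em high above} a set $S'$ if every line spanned by $S$ passes above all of $S'$, and every line spanned by $S'$ passes below all of $S$. A {\em twin set of depth $0$} is a single point. A {\em twin set of depth $k$} is the union of two twin sets of depth $k-1$ that are separated by a vertical line, one of them high above the other. These sets are balanced versions of the extremal examples of Erd\H{o}s and Szekeres. When the right half is always the high one, they appear in~\cite{kt}, and they are decomposable in the sense of~\cite{bklp}.

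Horton's sets are built by repeatedly placing one set high above another, and they contain twin sets of large depth. No construction can avoid this feature:

\begin{theorem}\label{thm:twin}
Let $h\ge3$ and $k\ge0$. Every sufficiently large set in general position, with distinct $x$-coordinates, has an $h$-hole or contains a twin set of depth $k$.
\end{theorem}

The closest earlier result is due to Valtr~\cite{valtr}: every large set contains a long cup or a long cap with no point of the set above it. One step of our proof (Claim C) is an infinite version of that statement. We also note that forbidding an arbitrary order type does not force large holes, since every set in general position extends to arbitrarily large sets with no large holes; see Conlon and Lim~\cite{cl}, and also K\'arolyi and Solymosi~\cite{ks}.

From Theorem~\ref{thm:twin} we deduce the conjecture in full:

\begin{theorem}\label{thm:main}
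For all integers $n\ge3$ and $q\ge1$ there is an $N$ such that every set $P$ of at least $N$ points in general position in the plane has an $n$-gon in whose interior the number of points of $P$ is divisible by $q$.
\end{theorem}

For Theorem~\ref{thm:twin}, the difficulty is that the two halves of a twin set must be found with their lines pointing in suitable directions. We therefore split the directions into finitely many classes. We show that a large set with no $h$-hole has two large subsets, one high above the other, whose union uses a single class (Proposition~\ref{pro:pair}). To do so we view the set from a random one of its points and pass to a stationary limit, in the manner of Benjamini and Schramm~\cite{bs}. An induction that adds one class at a time then produces the twin set.

For Theorem~\ref{thm:main}, we color each segment by the number of points beneath it, modulo $q$. A Ramsey theorem for trees, applied to a twin set, gives a convex polygon with $u$ upper edges and $u$ lower edges, all of the same color. The colors cancel, and so the number of interior points is $-(u-1)$ modulo $q$. We then attach small ears to the polygon, which together contain exactly $u-1$ points and bring the number of vertices to exactly $n$.

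We close this section with some notation. All point sets are in general position and have distinct $x$-coordinates. We write $p<p'$ if $p$ is to the left of $p'$, and use the same symbol for sets. The slope of the line $pp'$ is $\slo(p,p')$. Points $p_1<\dots<p_r$ form a {\em cup} if the slopes $\slo(p_j,p_{j+1})$ increase, and a {\em cap} if they decrease. A set with no $h$-hole has no larger hole either, and its intersection with a convex region again has no $h$-hole.

\section{Proof of Theorem~\ref{thm:twin}}

A {\em frame} for a finite set $A$ is a sequence of points $v_1,\dots,v_m$, where $m\ge0$, with the following properties. Each $v_j$ lies to the left of all of $A$ or to the right of all of $A$, no $v_j$ is collinear with two points of $A$, and
\[
\slo(p,v_1)<\dots<\slo(p,v_m)\qquad\text{for every }p\in A.
\]
On the smallest vertical strip containing $A$, define
\[
\eta_j(p)=\frac{y(p)-y(v_j)}{|x(p)-x(v_j)|}\quad(1\le j\le m),\qquad
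\eta_0(p)=x(p),\qquad \eta_{m+1}(p)=-x(p).
\]
For $1\le j\le m$, the level sets of $\eta_j$ lie on the lines through $v_j$. The following properties are immediate.

\begin{itemize}
\item[(F1)] Along a line, each $\eta_j$ is constant or strictly monotone. So its values on $\conv S$ lie between its minimum and its maximum on $S$.
\item[(F2)] No $\eta_j$ decreases when a point moves vertically upwards.
\item[(F3)] For $p<p'$ in $A$ and $1\le j\le m$,
\[
\eta_j(p)<\eta_j(p')\iff \slo(p,p')>\slo(p,v_j)\iff\slo(p,p')>\slo(p',v_j).
\]
\end{itemize}

Thus for each pair $p<p'$ in $A$ there is a unique $i\in\{0,\dots,m\}$ such that $\eta_j(p)<\eta_j(p')$ holds exactly when $j\le i$. We call $i$ the {\em class} of the pair. A subset of $A$ {\em has class $i$} if all its pairs do. Equivalently, from left to right, $\eta_i$ increases on the subset and $\eta_{i+1}$ decreases on it.

\begin{proposition}\label{pro:pair}
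Let $h\ge3$, $m\ge0$, and $s\ge2$. Let $A$ be a set with no $h$-hole, equipped with a frame of $m$ points. If $|A|$ is sufficiently large in terms of $h,m,s$, then $A$ has subsets $L<R$ of size $s$, one high above the other, such that $L\cup R$ has class $i$ for some $i$.
\end{proposition}

\begin{proof}
Suppose that for some $h,m,s$ there are counterexamples $A_1,A_2,\dots$ with $|A_t|\to\infty$.

Let $\Omega$ be the compact space of all ways of assigning an orientation to each triple of integers and a class in $\{0,\dots,m\}$ to each pair of integers. Number the points of $A_t$ from left to right by consecutive integers, giving the number $0$ to a uniformly random point. Record their orientations and classes, and give fixed default values to all remaining triples and pairs. This defines a random element of $\Omega$. Along a subsequence, the laws of these elements converge weakly to a probability measure $\PP$.

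A shift by one changes the $t$-th law by at most $1/|A_t|$ in total variation, so $\PP$ is shift invariant. Moreover, $\PP$-almost surely, every finite interval of $\ZZ$ carries the orientations and classes of a set of consecutive points of some $A_t$.

We refer to the integers as points. The recorded data determine whether a point lies above a line spanned by two others, whether it lies inside a polygon, and how two points compare under each $\eta_j$. Each geometric deduction below involves finitely many points, and is justified by realizing an interval that contains them. In particular, almost surely there is no $h$-hole, and there are no sets $L,R$ as in the statement.

A {\em covariant set} is a measurable map from $\Omega$ to the subsets of $\ZZ$ that commutes with the shift. By the Poincar\'e recurrence theorem, a covariant set is almost surely either empty or unbounded in both directions.

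Let $i\in\{-1,0,\dots,m\}$ be least such that there is a covariant set $X$, nonempty with positive probability, on which $\eta_{i+1}$ is decreasing. Such an $i$ exists, because $\eta_{m+1}$ is decreasing on $\ZZ$. Also $i\ge0$, because $\eta_0$ is not decreasing on any set of two or more points. Fix such an $X$. A {\em chain} is a subset of $X$ on which $\eta_i$ is increasing. Every chain has class $i$.

\claim{A}{Let $Z\subseteq X$ be a covariant set. Almost surely, every point of $Z$ is the leftmost point of an infinite chain contained in $Z$.}

\begin{proof}
Consider the points $z\in Z$ for which no later point of $Z$ has a larger value of $\eta_i$. They form a covariant set on which $\eta_i$ is decreasing. By the minimality of $i$, this set is almost surely empty.
\end{proof}

\claim{B}{Almost surely, for all $a<a'$ in $X$, only finitely many points $p\in\ZZ$ satisfy $\eta_{i+1}(a')\le\eta_{i+1}(p)<\eta_{i+1}(a)$.}

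\begin{proof}
We use the mass transport principle (see~\cite{al}). It suffices to treat consecutive points of $X$. Let $E(p,a)$ be the event that $a\in X$ and that the two inequalities hold when $a'$ is the successor of $a$ in $X$. For fixed $p$ these events are disjoint, as $\eta_{i+1}$ is decreasing on $X$. By shift invariance,
\[
\sum_{p\in\ZZ}\PP\bigl(E(p,a)\bigr)=\sum_{p\in\ZZ}\PP\bigl(E(0,a-p)\bigr)\le1 .
\]
So for each $a$, almost surely only finitely many of the events $E(p,a)$ occur.
\end{proof}

The next claim involves no probability.

\claim{C}{Let $Y\subseteq\ZZ$ be infinite and bounded on the left, and suppose that $Y$, as a point set in its own right, has no $h$-hole. Then there is a $b\in Y$ for which infinitely many $u\in Y$ are {\em peaks}: $u>b$, and $u$ lies above every segment $pp'$ with $p,p'\in Y$ and $b\le p<u<p'$.}

\begin{proof}
All points in this proof belong to $Y$. Call a point $c$ {\em terminal} if the slopes from $c$ to the later points have no maximum. Given $b$, put $u_0=b$, and as long as $u_j$ is not terminal let $u_{j+1}$ be the later point with the largest slope from $u_j$. The points $u_j$ form a cap, and all points from $b$ onwards lie on or below each line $u_ju_{j+1}$. So $u_1,u_2,\dots$ are peaks. Suppose, for a contradiction, that for every $b$ this process stops, necessarily at a terminal point.

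Call $p>c$ a {\em record} for $c$ if all points between $c$ and $p$ lie below the segment $cp$. Let $c$ be terminal. Then $c$ has infinitely many records, and each of them lies above the lines joining $c$ to the earlier ones.

Start the process from a record $b$ for $c$. We check that every $u_j$ is a record for $c$. If $u_j$ is a record, then some later point lies above the line $cu_j$, and hence so does $u_{j+1}$. The points between $c$ and $u_{j+1}$ lie on or below the cup $c,u_j,u_{j+1}$, so $u_{j+1}$ is a record too. It follows that every terminal point has terminal records arbitrarily far to the right.

Now take a terminal point $c_1$ and a terminal record $c_2$ for $c_1$. Given $c_{j-1}$ and $c_j$, there is a point $p>c_j$ above the line $c_{j-1}c_j$. Let $c_{j+1}>p$ be a terminal record for $c_j$. It lies above the line $c_jp$, and so above the line $c_{j-1}c_j$. Then $c_1,\dots,c_h$ is a cup with no point above any of its edges. It spans an $h$-hole, a contradiction.
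\end{proof}

Call a pair of points of $X$ {\em right-flat} if infinitely many points of $X$ to its right lie above its line. Call it {\em left-flat} if infinitely many points of $X$ to its left lie below its line.

\claim{D}{Almost surely, there is no chain of $s$ points all of whose pairs are right-flat, and none all of whose pairs are left-flat.}

\begin{proof}
A half-turn of the plane preserves slopes and classes and exchanges the two statements, so we prove the first. Suppose that such a chain exists. The leftmost points of such chains form a covariant set, so we may assume that such chains occur arbitrarily far to the right.

Fix $a_0\in X$. Let $Y$ be the set of all points $p>a_0$ for which there are $a,a'\in X$ with
\[
\eta_{i+1}(a)<\eta_{i+1}(p)<\eta_{i+1}(a_0)\qquad\text{and}\qquad \eta_i(p)<\eta_i(a').
\]
By Claim A, $Y$ contains all points of $X$ to the right of $a_0$. By (F1), any point inside a polygon with vertices in $Y$ belongs to $Y$. Hence $Y$ has no $h$-hole, and Claim C gives a point $b\in Y$ with infinitely many peaks.

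Let $L>b$ be a chain of $s$ points with all pairs right-flat. By Claim B, each point of $Y$ has a larger value of $\eta_{i+1}$ than all but finitely many points of $Y$. So we can choose a set $R>L$ of $s$ peaks such that $\eta_{i+1}$ is decreasing on $L\cup R$.

We show that $R$ is high above $L$. Let $p<p'$ be in $L$, and let $u\in R$. There is a point $a\in X$ with $a>u$ above the line $pp'$. The peak $u$ lies above the segment $pa$, and so above the line $pp'$. Next, let $p\in L$ and let $u<u'$ be in $R$. Then $u$ lies above the segment $pu'$, which means that $p$ lies below the line $uu'$.

We show that $\eta_i$ is increasing on $L\cup R$. Each $u\in R$ lies above the line through the last two points of $L$. By (F1) and (F2), $\eta_i(u)$ exceeds all values of $\eta_i$ on $L$. Now let $u<u'$ be in $R$. By the definition of $Y$ and Claim A, there is an $a\in X$ with $a>u'$ and $\eta_i(a)>\eta_i(u)$. Since $u'$ lies above the segment $ua$, (F1) and (F2) give $\eta_i(u')>\eta_i(u)$.

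Thus $L\cup R$ has class $i$, and $L,R$ are sets of the kind that almost surely do not exist.
\end{proof}

We can now finish the proof of the proposition. For a positive integer $D$, let $Z_D$ be the set of points $z$ with the following property: $z$ is the middle point of a chain of $2s+1$ points in $[z-D,z+D]$, and every line spanned by this chain passes above all points of $X$ to the right of $z+D$ and below all points of $X$ to the left of $z-D$. Each $Z_D$ is a covariant subset of $X$.

Take an outcome for which $X$ is nonempty and all the almost sure statements above hold, including Claim A for $X$ and for every $Z_D$. Then $X$ contains an infinite chain. By Ramsey's theorem and Claim D, it contains an infinite chain in which no pair is right-flat or left-flat. Hence some $Z_D$ is nonempty.

By Claim A there are $z,z'\in Z_D$ with $z'-z>D$ and $\eta_i(z)<\eta_i(z')$. Let $L$ consist of the first $s$ points of the chain of $z$, and $R$ of the last $s$ points of the chain of $z'$. Then $L\cup R$ is a chain, so it has class $i$. By the definition of $Z_D$, the set $L$ is high above $R$. This is a contradiction.
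\end{proof}

Theorem~\ref{thm:twin} is the case $m=0$ of the following statement.

\begin{proposition}\label{pro:ind}
Let $h\ge3$, and let $k_0,\dots,k_m$ be nonnegative integers. There is an $N$ with the following property. If $A$ has at least $N$ points, has no $h$-hole, and is equipped with a frame of $m$ points, then for some $i$ it contains a twin set of depth $k_i$ and class $i$.
\end{proposition}

\begin{proof}
We use induction on $\sum_j3^{k_j}$, for all $m$ at once. If some $k_i$ is $0$, a single point will do. Otherwise, for each $i$, replacing the entry $k_i$ by two consecutive entries $k_i-1,k_i-1$ lowers the sum. Let $N_i$ be a bound for this new list, and put $s=2\max_iN_i$.

If $A$ is large enough, Proposition~\ref{pro:pair} gives sets $L<R$ of size $s$, one high above the other, whose union has some class $i$. Split them into halves $L_1<L_2<R_1<R_2$, and call the intersections of $A$ with the convex hulls of these four sets the {\em blocks}. Let $l$ be the leftmost point of $L$ and $r$ the rightmost point of $R$. By (F1), any two points from different blocks form a pair of class $i$.

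By (F3), we obtain a frame for each block of $L$ by inserting $r$ into the given frame, after its first $i$ points. For the blocks of $R$ we insert $l$ instead. In both cases class $i$ splits into two classes, and the other classes are only renumbered.

Apply the induction hypothesis to each block. If it gives a twin set of depth $k_j$ in an old class $j\ne i$, we are done. So assume that each block contains a twin set of depth $k_i-1$ in one of the two new classes. Let $w\in\{l,r\}$ be the inserted point. By (F3), this twin set either satisfies $\slo(p,p')<\slo(p,w)$ for all its distinct points $p,p'$, or satisfies the opposite inequality for all of them. Call it {\em shallow} in the first case and {\em steep} otherwise.

Suppose that $R$ is high above $L$. Then
\begin{align}
\slo(p,p')&\ge\max\{\slo(p,r),\slo(p',l)\} &&(p\in\conv L,\ p'\in\conv R),\label{e1}\\
\slo(p,p')&<\min\{\slo(p,r),\slo(p',r)\} &&(p\in\conv L_1,\ p'\in\conv L_2),\label{e2}\\
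\slo(p,p')&<\min\{\slo(p,l),\slo(p',l)\} &&(p\in\conv R_1,\ p'\in\conv R_2).\label{e3}
\end{align}
Indeed, each inequality specifies the orientation of $p,p',r$ or of $l,p,p'$. For $p,p'\in L\cup R$ it follows from the definition of being high above. It extends to the convex hulls because the orientation determinant is affine in each point.

At least one of the following three cases occurs.
\begin{itemize}
\item A block of $L$ and a block of $R$ have shallow twin sets $S$ and $S'$. By~\eqref{e1}, $S'$ is high above $S$.
\item Both blocks of $L$ have steep twin sets $S<S'$. By~\eqref{e2}, $S$ is high above $S'$.
\item Both blocks of $R$ have steep twin sets $S<S'$. By~\eqref{e3}, $S$ is high above $S'$.
\end{itemize}
In each case $S\cup S'$ is a twin set of depth $k_i$ and class $i$.

If instead $L$ is high above $R$, then all the slope comparisons in \eqref{e1}--\eqref{e3} are reversed. The same argument applies with shallow and steep exchanged.
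\end{proof}

\section{Monochromatic lenses and their ears}

This section contains the two tools that we combine in the proof of Theorem~\ref{thm:main}.

A {\em $d$-lens} consists of a cup and a cap, each with $d+1$ points, that have the same two endpoints. Its points are in convex position.

To find lenses we use a Ramsey theorem for trees. All trees here are rooted, and each inner node has a left child and a right child. The {\em shape} of a set of leaves is the tree formed by these leaves and their pairwise lowest common ancestors. The following result is a consequence of Milliken's theorem~\cite{milliken}; a direct proof was given by Bodirsky and Piguet~\cite{bp}.

\begin{lemma}\label{lem:tree}
For all finite trees $S,T$ and every integer $r\ge1$ there is a $D$ with the following property. If the sets of leaves of shape $S$ in the complete binary tree of depth $D$ are colored with $r$ colors, then there is a set of leaves of shape $T$ all of whose subsets of shape $S$ have the same color.\qed
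\end{lemma}

\begin{proposition}\label{pro:lens}
Let $h\ge3$, $d\ge2$, and $r\ge1$. Let $P$ be a sufficiently large set with no $h$-hole, and color its pairs and its triples with $r$ colors. Then $P$ contains a $d$-lens in which all pairs have one color, all triples of the cup have one color, and all triples of the cap have one color.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:twin}, $P$ contains a twin set of any prescribed depth. Its points, from left to right, are the leaves of a complete binary tree. At each inner node, designate a child whose leaves are high above those of the other child. Refine the color of a pair by recording whether the designated child of its lowest common ancestor is the left one or the right one.

Pairs of leaves have only one shape. A triple $p<p'<p''$ has one of two shapes: we say that it {\em leans left} if the common ancestor of $p,p'$ is lower than that of $p',p''$, and that it {\em leans right} otherwise. Three applications of Lemma~\ref{lem:tree} give a set of leaves whose shape is the complete tree of depth $d$, and on which the color of a pair or triple depends only on its shape.

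Within this set the designated child is always on the same side. If it is the right one, then triples that lean left are cups and triples that lean right are caps. If it is the left one, the opposite holds.

Label the chosen leaves by the words in $\{0,1\}^d$ in the natural way. All triples of $\{0^{d-j}1^j:0\le j\le d\}$ lean left, and all triples of $\{1^j0^{d-j}:0\le j\le d\}$ lean right. Both sets have the endpoints $0^d$ and $1^d$, so they form the required lens.
\end{proof}

Now let $p<z<p'$ be points of $P$. List the points of $P\setminus\{p,p'\}$ in the closed triangle $pzp'$ by increasing distance from the line $pp'$, breaking ties arbitrarily. The convex hull of $p$, $p'$, and the first $t$ points of the list is the {\em $t$-th ear} of the triple. The $0$-th ear is the segment $pp'$. By general position, the $t$-th ear contains no points of $P$ other than these $t+2$. We call its vertices other than $p$ and $p'$ its {\em new} vertices.

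Suppose that the triangle has a point of $P$ in its interior. Let $k$ be least such that the $k$-th ear has a point of $P$ in its interior, and let $c$ be the number of such points. We call $(k,c)$ the {\em type} of the triple. We have $1\le c\le k-1$, and:
\begin{itemize}
\item for $0\le t\le k-1$, the $t$-th ear has $t$ new vertices and no interior points;
\item the $k$-th ear has $k-c$ new vertices and $c$ interior points.
\end{itemize}

Ears on different edges of a polygon can be chosen independently:

\begin{lemma}\label{lem:ears}
Let $Q$ be a convex polygon with vertices $p_1,z_1,\dots,p_e,z_e\in P$ in this cyclic order, where $e\ge2$, and put $p_{e+1}=p_1$. For each $j$, let $E_j$ be the convex hull of $p_j$, $p_{j+1}$, and some points of $P$ in the triangle $p_jz_jp_{j+1}$. Then
\[
U=\conv\{p_1,\dots,p_e\}\cup E_1\cup\dots\cup E_e
\]
is convex, and its vertices are exactly the vertices of the sets $E_j$.
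\end{lemma}

\begin{proof}
It is enough to show that $U$ lies on one side of each edge of its boundary; the statement about vertices then follows from general position. This is clear for an edge $p_jp_{j+1}=E_j$.

Any other boundary edge is an edge of some $E_j$ different from $p_jp_{j+1}$. Let $f$ be a nonzero affine function that vanishes on this edge and is nonpositive on $E_j$. The edge contains a convex combination of $p_j,z_j,p_{j+1}$ in which $z_j$ has positive weight, so $f(z_j)\ge0$. If $w\in U\setminus E_j$, then the segment $z_jw$ meets the segment $p_jp_{j+1}$, by the convexity of $Q$. Since $f\le0$ at the meeting point, we get $f(w)\le0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $P$ be sufficiently large in terms of $n$ and $q$. After a rotation, its points have distinct $x$-coordinates. An $n$-hole satisfies the conclusion, so we assume that $P$ has none.

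For $p<p'$ in $P$, let $w(p,p')$ be the number of points of $P$ that lie strictly between $p$ and $p'$ in the left-to-right order and below the line $pp'$. Color the pair by $w(p,p')$ modulo $q$. Color a triple by its type if its triangle has a point of $P$ inside, and by the color {\em empty} otherwise. For a triple of type $(k,c)$, the $(k-1)$-th ear is a $(k+1)$-hole, so $k\le n-2$. Hence the number of colors is bounded in terms of $n$ and $q$.

Take an $n$-lens as in Proposition~\ref{pro:lens}. The triples of its cup do not have the color empty, since otherwise the cup would span an $(n+1)$-hole. The same holds for its cap. Let $(k,c)$ and $(k',c')$ be the types of the triples on the two sides of the lens, named so that $k\le k'$.

Let $u$ be an integer with $1\le u\le n/2$. Choose $2u+1$ points of the cup and $2u+1$ points of the cap, including the two endpoints in both cases. They span a $4u$-gon. Let $Q_u$ be the polygon spanned by every second vertex of this $4u$-gon, starting from the left endpoint. It has $u$ upper edges and $u$ lower edges. (The polygon $Q_1$ is a segment, counted as one upper edge and one lower edge.)

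Each edge of $Q_u$, together with the vertex it skips, forms a triple. These triples have type $(k,c)$ for $u$ of the edges, and type $(k',c')$ for the other $u$. By Lemma~\ref{lem:ears}, we may attach to each edge any ear of its triple.

\claim{E}{The number of points of $P$ inside $Q_u$ is congruent to $-(u-1)$ modulo $q$.}

\begin{proof}
Add $w$ over the upper edges of $Q_u$, and subtract $w$ over the lower edges. All pairs of the lens have the same color, so the result is divisible by $q$. A point inside $Q_u$ contributes $1$ to this difference. So does each of the $u-1$ lower vertices other than the endpoints. A point strictly below the lower boundary is added once and subtracted once, and no other point is counted.
\end{proof}

\claim{F}{We have $n\ge k+c+2$.}

\begin{proof}
Suppose that $n\le k+k'$. Write $n-2=t+t'$ with $0\le t\le k-1$ and $0\le t'\le k'-1$. Attaching the $t$-th ear to one edge of $Q_1$ and the $t'$-th ear to the other gives an $n$-hole, a contradiction. Thus $n\ge k+k'+1\ge2k+1\ge k+c+2$.
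\end{proof}

We are ready to build the polygon. By Claim F we can write
\[
n-2=a(k+c)+b,\qquad a\ge1,\quad 0\le b\le k+c-1 .
\]
Since $c\le k-1$, we have $b=b_1+b_2$ with $0\le b_1,b_2\le k-1$. Put $u=ac+1$. Then $2\le u\le n/2$ and $a\le u$.

Attach the $k$-th ear to $a$ of the edges of $Q_u$ on the side of type $(k,c)$. On the other side, attach the $b_1$-th ear to one edge and the $b_2$-th ear to another. These last two ears have no interior points, because $b_1,b_2\le k'-1$. The resulting convex polygon has
\[
2u+a(k-c)+b=a(k+c)+b+2=n
\]
vertices. By Claim E, the number of points of $P$ inside it is congruent to
\[
-(u-1)+ac=0
\]
modulo $q$.\hfill$\Box$

\section{Concluding remarks}

The residue $0$ in Theorem~\ref{thm:main} cannot be replaced by any other, as sets in convex position show. Our proof gives no explicit value of $N$, because Proposition~\ref{pro:pair} is proved by compactness. It would be interesting to find a reasonable bound, even for $n=7$.

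Theorem~\ref{thm:twin} says that twin sets cannot be avoided by large sets without large holes. The two halves of a twin set are separated by a vertical line, whereas the two halves of a Horton set interleave. We do not know whether every sufficiently large set with no $h$-hole contains a subset with the order type of a large Horton set.

\end{document}
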